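\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Barenblatt solutions of the fractional\\
porous medium equation:\\ a short proof by $L^1$ dissipation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of V\'azquez's theorem on the existence,
uniqueness and shape of the fundamental solution of
$\partial_tu+(-\Delta)^su^m=0$, in the full range of parameters. If two
different solutions started from the same point mass, their $L^1$ distance
would decrease at a rate at least $c/t$, which is not integrable at $t=0$.
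The same estimate shows that approximate solutions form a Cauchy sequence.
The proof needs no potential theory, duality or parabolic regularity
theory, and it treats all dimensions at once.
\end{abstract}

\section{Introduction}\label{sec.intro}

This paper is concerned with the nonlinear nonlocal diffusion equation
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
\end{equation}
where, throughout,
\[
N\ge1,\qquad 0<s<1,\qquad m>m_c=\max\{(N-2s)/N,\,0\}.
\]
By a solution we mean a nonnegative weak solution for $t>0$ in the sense of
\cite{PQRV}; the definition is recalled in Section~\ref{sec.prelim}. A
solution is \emph{fundamental}, with mass $M>0$, if its initial trace is
$M\delta$, that is,
\begin{equation}\label{trace}
\lim_{t\to0}\int_{\ren}u(x,t)\phi(x)\,dx=M\phi(0)
\qquad\text{for all }\phi\in C_b(\ren).
\end{equation}
Our purpose is to give a short proof of the main result of \cite{V14}.

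\begin{thm}[V\'azquez]\label{thm.main}
For each $M>0$, equation \eqref{eq} has exactly one fundamental solution
$u_M^*$ with mass $M$. It is continuous for $t>0$ and is given by
\begin{equation}\label{sss}
u_M^*(x,t)=t^{-\alpha}f(|x|\,t^{-\beta}),\qquad
\beta=\frac1{N(m-1)+2s},\quad \alpha=N\beta .
\end{equation}
The profile $f$ is bounded, positive, nonincreasing and H\"older continuous
on $[0,\infty)$, and $f(r)\to0$ as $r\to\infty$.
\end{thm}

The idea is the following. The difference of two solutions of equal mass
has a positive and a negative part of the same size. The kernel of
$(-\Delta)^s$ connects every pair of points, so these two parts cancel each
other at a rate that can be bounded below as soon as both lie mostly in a
given ball. For solutions that start near the origin, a ball of radius
comparable to $t^\beta$ will do, and the rate is then $c/t$. Since
$\int_0^1dt/t=\infty$, no difference can survive from time zero.

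Section~\ref{sec.est} contains the two estimates behind this argument.
Existence, uniqueness and self-similarity are deduced in
Section~\ref{sec.exun}, and the properties of $f$ in
Section~\ref{sec.profile}, which ends the proof of
Theorem~\ref{thm.main}. As an application, Section~\ref{sec.ab} recovers
the theorem of \cite{V14} on asymptotic behaviour.

\section{Background and earlier proofs}\label{sec.hist}

For $s=1$ the solutions \eqref{sss} are explicit and bear the name of
Barenblatt; see \cite{Vbook} for their history. For $s<1$ no formula is
known in general.

\medskip\noindent{\sc Proofs by potentials.}
In \cite{V14}, existence is obtained by compactness from uniform H\"older
estimates, which come from \cite{PQRV} and rest on the De Giorgi-type
theory of \cite{AC}. Uniqueness is proved by comparison for the Riesz
potential $(-\Delta)^{-s}u$, following an idea of Pierre \cite{Pierre}.
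This requires $N>2s$; the remaining case is treated separately, in outline,
with an absorption term and Bessel potentials. Monotonicity of the profile
comes from an elliptic reflection principle and discretization in time.

Uniqueness was later extended to all finite nonnegative measures by Grillo,
Muratori and Punzo \cite{GMP} for $m>1$, and by Ruiz-Cases \cite{RC} for
$m_c<m<1$. These proofs, in the line of Pierre's duality method, also use
Riesz potentials and assume $N>2s$. None of the tools just listed is used
here.

\medskip\noindent{\sc Sources of the present method.}
The use of the $L^1$ distance as a strict Lyapunov functional goes back at
least to Osher and Ralston \cite{OR}. The work closest to ours is
V\'azquez's study of the fractional $p$-Laplacian \cite{V20}, which uses
the nonlocal $L^1$ dissipation of differences. There, and in \cite{FVV} for
a local equation, uniqueness is obtained among \emph{self-similar}
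solutions, whose distance is constant in time, and existence needs a
separate construction. What we add is a scale-invariant lower bound for the
dissipation, similar in spirit to Doeblin's condition for Markov chains. It
gives uniqueness without assuming self-similarity, and it gives existence
too.

The auxiliary steps adapt known devices. Lemma~\ref{lem.tail} is a cut-off
estimate of Herrero--Pierre type \cite{HP}, also used in
\cite[Section~4]{V14}. The reflection computation in
Section~\ref{sec.profile} is a variant of one by Jarohs and Weth
\cite[Section~3]{JW}. For H\"older continuity we maximize a H\"older
quotient, as Ishii and Lions do \cite{IL}, and use a one-dimensional
barrier familiar from boundary regularity \cite{RS}. All these steps are
proved below.

\section{Preliminaries}\label{sec.prelim}

We write $L=(-\Delta)^s$, so that
$Lg(x)=\mathrm{P.V.}\int(g(x)-g(y))K(x,y)\,dy$ with
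$K(x,y)=c_{N,s}|x-y|^{-N-2s}$, and
\[
\E(g,h)=\frac12\iint\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)K(x,y)\,dx\,dy .
\]
The seminorm of $\dot H^s$ is $\E(g,g)^{1/2}$. Balls $B_R$ are centred at
the origin, $z_\pm=\max\{\pm z,0\}$, and $C,c$ denote positive constants
depending only on $N,s,m,M$.

\medskip\noindent{\sc Weak solutions.}
A \emph{solution} is a function $u\ge0$ with $u\in C((0,\infty);L^1)$ and
$u^m\in L^2_{\rm loc}((0,\infty);\dot H^s)$ such that
\[
\iint u\,\partial_t\zeta\,dx\,dt=\int\E(u^m,\zeta)\,dt
\qquad\text{for all }\zeta\in C^1_c(\ren\times(0,\infty)).
\]
This class is invariant under isometries of $\ren$. Since
\begin{equation}\label{expo}
\alpha(m-1)+2s\beta=1,
\end{equation}
it is also invariant under the mass-preserving scalings
$T_\lambda u(x,t)=\lambda^\alpha u(\lambda^\beta x,\lambda t)$.

\medskip\noindent{\sc Integrable data.}
The only facts about \eqref{eq} that we quote are the following, from
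\cite[Theorem~2.1 and Theorem~2.2\,(i)--(iii),\,(v)]{PQRV}. They are also
the starting point of \cite{V14}. For $0\le u_0\in L^1$ there is a unique
solution $S_tu_0$ that tends to $u_0$ in $L^1$ as $t\to0$, and:
\begin{itemize}
\item[(P1)] $\int S_tu_0=\int u_0$, and
$\int(S_tu_0-S_tv_0)_+\le\int(u_0-v_0)_+$ for any two such data;
\item[(P2)] $\|S_tu_0\|_\infty\le C(N,s,m)\,t^{-\alpha}\|u_0\|_1^{2s\beta}$;
\item[(P3)] $\partial_tS_tu_0\in L^\infty((\tau,\infty);L^1)$ for every
$\tau>0$.
\end{itemize}
Thus the solutions are exactly the families of nonnegative $L^1$ functions
with $u(t)=S_{t-\tau}u(\tau)$ for all $t>\tau>0$. Each has a constant mass.
If that mass is $M$, then letting $\tau\to0$ in (P2) gives
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le Ct^{-\alpha}.
\end{equation}

\medskip\noindent{\sc Test functions.}
By (P3), a solution satisfies, for almost every $t$,
\begin{equation}\label{weak}
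-\int\partial_tu\,\varphi\,dx=\E(u^m,\varphi)
\qquad\text{for all }\varphi\in H^s\cap L^\infty .
\end{equation}
Indeed, this holds for a countable dense family in $C_c^1$, hence for all
of $C^1_c$. It extends by cutting off and mollifying $\varphi$, which gives
approximations converging in $H^s$ and boundedly a.e. For
$\varphi\in C_c^\infty$ we have $|L\varphi(x)|\le C_\varphi(1+|x|)^{-N-2s}$,
and the right-hand side of \eqref{weak} equals $\int u^mL\varphi$.

Now let $u,v$ be solutions, let $\Omega\subset\ren$ be open, and put
\begin{equation}\label{test}
w=u^m-v^m,\qquad \varphi_n=\min\{1,(nw-1)_+\}\,\one_\Omega .
\end{equation}
At a fixed time, $\varphi_n$ increases to the indicator function of
$\Omega\cap\{u>v\}$. It lies in $L^2$, since it vanishes outside the set
$\{u^m>1/n\}$ of finite measure. By (P3), $\int_\Omega(u-v)_+$ is locally
absolutely continuous in $t>0$, with derivative
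$\int_{\Omega\cap\{u>v\}}\partial_t(u-v)$. So \eqref{weak} gives, for
almost every $t$,
\begin{equation}\label{kato}
-\frac d{dt}\int_\Omega(u-v)_+\,dx=\lim_{n\to\infty}\E(w,\varphi_n),
\end{equation}
provided that $\E(\varphi_n,\varphi_n)<\infty$ for all $n$. This proviso
holds for $\Omega=\ren$, because $\varphi_n$ is then a Lipschitz function
of $w$.

\section{Confinement of mass and dissipation}\label{sec.est}

Fix $M>0$. For $r>0$, let $\F_r$ be the set of solutions of mass $M$ such
that
\[
\lim_{t\to0}\int_{|x|>r}u(x,t)\,dx=0 .
\]
A solution satisfies \eqref{trace} if and only if it belongs to every
$\F_r$.

\begin{lem}\label{lem.tail}
Let $q=\min\{m,1\}$ and $\kappa=2s-N(1-q)$, which is positive because
$m>m_c$. If $u\in\F_r$, $R\ge2r$ and $t>0$, then
\begin{equation}\label{tail}
\int_{|x|>R}u(x,t)\,dx\le C\,(t^\beta/R)^\kappa .
\end{equation}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on
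$B_{1/2}$, and let $\chi_R(x)=\chi(x/R)$. H\"older's inequality (with
$1/0=\infty$) and \eqref{smooth} give
\[
\Big|\frac d{dt}\int u\chi_R\Big|=\Big|\int u^mL\chi_R\Big|
\le\|u(t)\|_\infty^{m-q}M^q\|L\chi_R\|_{1/(1-q)}
\le Ct^{-\alpha(m-q)}R^{-\kappa}.
\]
By \eqref{expo}, $1-\alpha(m-q)=\beta\kappa>0$. Since $\int u\chi_R\to M$
as $t\to0$, integration in time yields
$M-\int u(t)\chi_R\le C(t^\beta/R)^\kappa$.
\end{proof}

\begin{lem}\label{lem.diss}
Let $u,v$ be solutions, $w=u^m-v^m$ and $J(t)=\int(u-v)_+\,dx$. For almost
every $t$ and every $R>0$,
\begin{equation}\label{diss}
-J'(t)\ge c\,R^{-2s}\min\Big\{\int_{B_R}w_+\,dx,\ \int_{B_R}w_-\,dx\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{kato} with $\Omega=\ren$, and let $P=\{w>0\}$. The integrand of
$\E(w,\varphi_n)$ is nonnegative, since $\varphi_n$ is a nondecreasing
function of $w$. By Fatou's lemma,
\[
-J'(t)\ge\int_P\int_{\ren\setminus P}\big(w_+(x)+w_-(y)\big)K(x,y)\,dy\,dx .
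\]
Keep only the pairs $x,y\in B_R$, for which $K\ge cR^{-N-2s}$. This leaves
\[
-J'(t)\ge cR^{-N-2s}\Big(|B_R\setminus P|\int_{B_R}w_+
+|B_R\cap P|\int_{B_R}w_-\Big),
\]
and the two measures add up to $|B_R|$.
\end{proof}

\section{Existence, uniqueness and self-similarity}\label{sec.exun}

All three are consequences of the next statement.

\begin{prop}\label{prop.key}
For every $\ve>0$ there is $\Lambda=\Lambda(\ve,N,s,m,M)$ such that, for
all $r>0$ and all $u,v\in\F_r$,
\[
\|u(T)-v(T)\|_1\le4\ve\qquad\text{whenever }T\ge\Lambda r^{1/\beta}.
\]
\end{prop}

\begin{proof}
Since the masses are equal,
\[
J(t)=\int(u-v)_+=\int(u-v)_-=\tfrac12\|u(t)-v(t)\|_1\le M,
\]
and $J$ is nonincreasing by (P1). Put $t_0=r^{1/\beta}$ and suppose that
$J(T)>2\ve$ for some $T>t_0$. We must bound $T/t_0$.

Choose $A\ge2$ with $CA^{-\kappa}\le\ve$, where $C$ is the constant in
\eqref{tail}. For $t_0\le t\le T$ let $R=At^\beta\ge2r$. By
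Lemma~\ref{lem.tail}, each of $u(t)$ and $v(t)$ has mass at most $\ve$
outside $B_R$. As $(u-v)_+\le u$ and $(u-v)_-\le v$, we get
$\int_{B_R}(u-v)_\pm\ge\ve$ for both signs. It follows that
\begin{equation}\label{lower}
\int_{B_R}w_\pm\,dx\ge c_\ve\,t^{-\alpha(m-1)},
\end{equation}
where $c_\ve$ denotes positive constants depending only on $\ve,N,s,m,M$.
Indeed, if $m\ge1$, then $w_\pm\ge(u-v)_\pm^m$, and Jensen's inequality
gives the lower bound $\ve^m|B_R|^{1-m}$. If $m<1$, the mean value theorem
and \eqref{smooth} give $w_\pm\ge m(Ct^{-\alpha})^{m-1}(u-v)_\pm$.

Combining \eqref{diss}, \eqref{lower} and \eqref{expo}, we find
\[
-J'(t)\ge c_\ve\,t^{-2s\beta-\alpha(m-1)}=\frac{c_\ve}t
\qquad\text{for a.e. }t\in(t_0,T).
\]
Hence $c_\ve\log(T/t_0)\le J(t_0)\le M$, and any $\Lambda>e^{M/c_\ve}$ has
the required property.
\end{proof}

\noindent$\bullet$ {\sc Uniqueness.}
Two fundamental solutions with mass $M$ belong to every $\F_r$. Given $T>0$
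and $\ve>0$, Proposition~\ref{prop.key} with $r$ small shows that their
distance at time $T$ is at most $4\ve$. So they coincide.

\medskip\noindent$\bullet$ {\sc Existence.}
Let $u_n$ be the solution with initial datum
$M|B_{1/n}|^{-1}\one_{B_{1/n}}$. Then $u_k\in\F_{1/n}$ for all $k\ge n$. By
Proposition~\ref{prop.key}, $(u_n(t))$ is a Cauchy sequence in $L^1$ for
each $t>0$. Its limit $u(t)$ is nonnegative and has mass $M$. By (P1), the
identity $u_n(t)=S_{t-\tau}u_n(\tau)$ passes to the limit, so $u$ is a
solution. Estimate \eqref{tail} passes to the limit too, and now holds for
every $R>0$. Thus $u$ belongs to every $\F_r$, and it is the desired
solution $u_M^*$.

\medskip\noindent$\bullet$ {\sc Self-similarity.}
$T_\lambda u_M^*$ is also a fundamental solution with mass $M$, so it
equals $u_M^*$. Taking $\lambda=1/t$ we obtain
\[
u_M^*(x,t)=t^{-\alpha}F(xt^{-\beta}),\qquad
F=u_M^*(\cdot,1)\in L^1\cap L^\infty .
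\]
Substituting this in \eqref{weak} gives the equation of the profile,
\begin{equation}\label{profile}
\int F^mL\varphi\,dy=-\beta\int F\,y\cdot\nabla\varphi\,dy
\qquad\text{for all }\varphi\in C_c^\infty(\ren).
\end{equation}

\section{Properties of the profile}\label{sec.profile}

In \cite{V14}, positivity and H\"older continuity are taken from the
general theory. Once $F$ is known to be monotone, both have short direct
proofs.

\medskip\noindent{\bf Symmetry and monotonicity.}
Let $\Omega$ be an open half-space with $0\notin\overline\Omega$, and let
$x'$ be the mirror image of $x$ in $\partial\Omega$. In \eqref{test} take
$u=u_M^*$ and $v(x,t)=u(x',t)$. Then
\[
w(y')=-w(y),\qquad K(x,y)\ge K(x,y')=K(y,x')\qquad(x,y\in\Omega).
\]

(i) We check that $\varphi=\varphi_n$ has finite energy whenever $w$ does.
Pairs of points in $\Omega$ contribute a finite amount, since
$|\varphi(x)-\varphi(y)|\le n|w(x)-w(y)|$ there. Pairs outside $\Omega$
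contribute nothing. For the mixed pairs $(x,y')$, with $x,y\in\Omega$, use
$\varphi(y')=0$, $\varphi(x)\le n|w(x)|$ and
\[
2w(x)^2K(x,y')\le\big(w(x)-w(y)\big)^2K(x,y)+\big(w(x)-w(y')\big)^2K(x,y').
\]

(ii) Reflecting all integrations into $\Omega$ and symmetrizing in $x,y$,
we have
\begin{align*}
2\E(w,\varphi)=\iint_{\Omega\times\Omega}\Big[
&\big(w(x)-w(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x,y)\\
&+\big(w(x)+w(y)\big)\big(\varphi(x)+\varphi(y)\big)K(x,y')\Big]\,dx\,dy .
\end{align*}
The first term is nonnegative, so it does not increase when $K(x,y)$ is
replaced by $K(x,y')$. The bracket then becomes
$2\big(w(x)\varphi(x)+w(y)\varphi(y)\big)K(x,y')\ge0$. Hence
$\E(w,\varphi)\ge0$.

(iii) By \eqref{kato}, $\int_\Omega(u-v)_+$ is nonincreasing in time. It is
at most $\int_\Omega u$, which tends to zero as $t\to0$. So it vanishes
identically, and $F(x)\le F(x')$ for a.e.\ $x\in\Omega$.

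Let $a,b$ be Lebesgue points of $F$ with $|a|>|b|$. The half-space
$\Omega=\{x:|x-a|<|x-b|\}$ is admissible and $a'=b$. Averaging over small
balls gives $F(a)\le F(b)$. Now define $f(r)$ as the supremum of $F(a)$
over the Lebesgue points with $|a|>r$. This function is bounded and
nonincreasing, and $f(|x|)\le F(x)\le f(|x|-)$ at every Lebesgue point
$x\ne0$. Therefore $F(x)=f(|x|)$ a.e., which is \eqref{sss}. Since $F$ is
integrable, $f(r)\to0$ as $r\to\infty$.

\medskip\noindent{\bf Positivity.}
Suppose that $f$ has a zero. Then $F=0$ outside some ball $B_\rho$. In
\eqref{profile} take $\varphi\ge0$, not identically zero, supported outside
$\overline B_\rho$. We get $\int_{B_\rho}F^mL\varphi=0$. But
$L\varphi(x)=-\int\varphi(y)K(x,y)\,dy<0$ for $x\in B_\rho$. So $F=0$,
contradicting $M>0$.

\medskip\noindent{\bf H\"older continuity.}
(i) For $0<\gamma<s$ let $\psi(y)=(y_1)_+^\gamma$ and
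\[
k_\gamma=L\psi(e_1)=\frac{c_{N,s}}2\int
\frac{2-(1+z_1)_+^\gamma-(1-z_1)_+^\gamma}{|z|^{N+2s}}\,dz .
\]
The numerator is bounded in absolute value by $C\min\{|z|^2,|z|^s\}$,
uniformly in $\gamma$, and it tends a.e.\ to $\one_{\{|z_1|>1\}}$ as
$\gamma\to0$. By dominated convergence we can fix $\gamma$ with
$k_\gamma>0$.

(ii) By monotonicity, $y\cdot\nabla F\le0$ in the sense of distributions.
So \eqref{profile} gives
\[
LF^m=\alpha F+\beta\,y\cdot\nabla F\le\alpha\|F\|_\infty .
\]
Let $G$ be the convolution of $F^m$ with a radially nonincreasing
mollifier. Then $G$ is smooth with bounded derivatives, tends to zero at
infinity, and satisfies $LG\le\alpha\|F\|_\infty$ pointwise. As a
convolution of radially nonincreasing functions, it has the form
$G(y)=g(|y|)$ with $g$ nonincreasing. Put
\[
D=\sup_{0\le r<\rho}\frac{g(r)-g(\rho)}{(\rho-r)^\gamma}>0 .
\]
The quotient tends to zero when $\rho-r\to0$, when $\rho-r\to\infty$ and
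when $r\to\infty$. Hence the supremum is attained at some pair $r<\rho$. By
the definition of $D$ and the monotonicity of $g$,
\[
G(y)\le g(\rho)+D(\rho-|y|)_+^\gamma\le g(\rho)+D(\rho-y_1)_+^\gamma
\qquad\text{for all }y\in\ren,
\]
with equality throughout at $y=re_1$. Evaluating $L$ at this contact point,
we get
\[
\alpha\|F\|_\infty\ge LG(re_1)\ge D\,k_\gamma(\rho-r)^{\gamma-2s}.
\]
If $\rho-r\le1$, this gives $D\le\alpha\|F\|_\infty/k_\gamma$. If
$\rho-r>1$, then $D\le\|F\|_\infty^m$ directly.

(iii) These bounds do not depend on the mollifier. So $f^m$ agrees a.e.\
with a function that is $\gamma$-H\"older on $[0,\infty)$, and in fact
everywhere, since $f$ is right-continuous by its definition. As
$z\mapsto z^{1/m}$ is H\"older continuous on bounded intervals, $f$ is
H\"older continuous. In particular $u_M^*$ is continuous for $t>0$. The
proof of Theorem~\ref{thm.main} is complete. \qed

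\section{Application to the asymptotic behaviour}\label{sec.ab}

Proposition~\ref{prop.key} can also be read with $r$ fixed and $T$ large.
This leads to the convergence theorem of \cite{V14}.

\begin{thm}\label{thm.ab}
If $u$ is any solution with mass $M>0$, then, as $t\to\infty$,
\[
\|u(t)-u_M^*(t)\|_1\to0\qquad\text{and}\qquad
t^\alpha\|u(t)-u_M^*(t)\|_\infty\to0 .
\]
\end{thm}

\begin{proof}
(i) Write $u^*=u_M^*$. Choose a compactly supported $v_0\ge0$ of mass $M$
with $\|u(1)-v_0\|_1\le\ve$. By (P1) and self-similarity,
\[
\|u(t+1)-u^*(t+1)\|_1\le\ve+\|S_tv_0-u^*(t)\|_1+\|u^*(1)-u^*(1+1/t)\|_1 .
\]
The last two terms tend to zero, by Proposition~\ref{prop.key} and by
continuity in $L^1$. This proves the first claim. Equivalently,
$u_\lambda=T_\lambda u$ tends to $u^*$ in $L^1$ at each positive time as
$\lambda\to\infty$.

(ii) The second claim says that $u_\lambda(1)\to F$ in $L^\infty$. For
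$m=1$ this follows from (i), (P2) and linearity, so let $m\ne1$. Fix
$0<a<b$ and put $W_\lambda=\int_a^b(u_\lambda^m-(u^*)^m)\,dt$. By (i) and
\eqref{smooth}, $W_\lambda\to0$ in $L^{1/q}$, where $q=\min\{m,1\}$, while
$LW_\lambda=(u_\lambda-u^*)(a)-(u_\lambda-u^*)(b)$ is uniformly bounded.
The linear semigroup $e^{-hL}$ acts by convolution with a bounded
probability density, so
\[
\|W_\lambda\|_\infty\le\|e^{-hL}W_\lambda\|_\infty+h\|LW_\lambda\|_\infty
\le C_h\|W_\lambda\|_{1/q}+Ca^{-\alpha}h
\]
for every $h>0$. Hence $W_\lambda\to0$ in $L^\infty$.

(iii) We remove the time average by the homogeneity argument of B\'enilan
and Crandall \cite{BC}. For $k>1$ we have
$kS_{k^{m-1}t}u_0=S_t(ku_0)\ge S_tu_0$. Taking $u_0=u_\lambda(\tau)$ and
letting $\tau\to0$, we see that $t^{1/(m-1)}u_\lambda(t)$ is monotone in
$t$. By \eqref{smooth}, $u_\lambda^m(1)$ therefore lies between the
averages of $u_\lambda^m$ over $[1-\eta,1]$ and $[1,1+\eta]$, up to an
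error $C\eta$, for $0<\eta<1/2$. By (ii), these averages converge uniformly
to those of $(u^*)^m$. The latter tend uniformly to $F^m$ as $\eta\to0$,
because $F$ is continuous and vanishes at infinity. Thus
$u_\lambda^m(1)\to F^m$, and so $u_\lambda(1)\to F$, in $L^\infty$.
\end{proof}

\section*{Final comments}

\noindent$\bullet$ Uniqueness still holds if \eqref{trace} is assumed only
for $\phi\in C_c^\infty$. The computation in Lemma~\ref{lem.tail}, with
$R\to\infty$, then shows that the mass of $u$ is $M$, and \eqref{trace}
follows.

\smallskip\noindent$\bullet$ The method relies on the initial measure being
concentrated at one point, which allows $R\sim t^\beta$ in \eqref{diss}. It
does not give the uniqueness for general measures proved in \cite{GMP,RC}.

\smallskip\noindent$\bullet$ Nonlocality is essential. For $s=1$ and $m>1$,
two solutions with disjoint compact supports keep a constant $L^1$ distance
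for some time, so Lemma~\ref{lem.diss} fails.

\end{document}
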